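# Expanders with bounded degree-Ramsey number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *degree-Ramsey number* of a graph $H$ is the least maximum degree of a graph whose every red/blue edge-colouring contains a monochromatic copy of $H$. We show that there are arbitrarily large subcubic expanders whose degree-Ramsey numbers are bounded by an absolute constant. We also find subcubic graphs with linear size-Ramsey number all of whose components are expanders of polynomial order. Thus a graph can have linear size-Ramsey number without being close to a graph with small components.

## 1 Introduction

Write $G\to H$ if every red/blue colouring of the edges of $G$ contains a monochromatic copy of $H$. Two standard measures of how sparse $G$ can be are the *size-Ramsey number* [12] and the *degree-Ramsey number* [4],
$$\hat r(H)=\min\{e(G):G\to H\},\qquad R_\Delta(H)=\min\{\Delta(G):G\to H\}.$$

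Beck [2] proved that paths have linear size-Ramsey number, and later asked whether all bounded degree graphs do. Rödl and Szemerédi [26] showed that they do not, and conjectured that the size-Ramsey number can be as large as $n^{1+\varepsilon}$. Their lower bound was improved by Tikhomirov [28]. For graphs of maximum degree $\Delta$, Campos, Dahia, Marciano and Mota [5] recently proved the upper bound $n^{2-2/\Delta+O(\Delta^{-2})}$. The corresponding problem for degrees is to decide whether $R_\Delta(H)$ is bounded by a function of $\Delta(H)$. This question of Kinnersley, Milans and West [18] is open; see Collado and Mubayi [8] for a recent account.

Much work has gone into finding families for which the answers are positive. Among bounded degree graphs, linear size-Ramsey numbers are known for trees [14], cycles [15], powers of paths [7], graphs of bounded treewidth [3, 16] and subdivisions of logarithmic length [11]. Letzter, Pokrovskiy and Yepremyan [20] proved the same for tight paths, and a common generalisation of the results above for hypergraphs.

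These families are all *hyperfinite*: deleting an $\varepsilon$-fraction of the edges leaves components whose size is bounded in terms of $\varepsilon$. As far as we know, so is every bounded degree family previously shown to have linear size-Ramsey numbers or bounded degree-Ramsey numbers. The lower bounds in [26, 28], in contrast, come from graphs whose components have many long, interlocking cycles. This suggests that expansion might be the obstruction in both problems. Our main results show that it is not.

Call $H$ a *$\gamma$-expander* if every set $W$ of at most $|H|/2$ vertices sends at least $\gamma|W|$ edges to its complement. Call it *subcubic* if $\Delta(H)\le3$.

**Theorem 1.1.** *There are constants $\gamma>0$ and $D$, and arbitrarily large subcubic $\gamma$-expanders $H$, with $R_\Delta(H)\le D$.*

**Theorem 1.2.** *There are constants $\gamma>0$ and $D$, and arbitrarily large subcubic graphs $H$, such that $\hat r(H)\le D|H|$ and every component of $H$ is a $\gamma$-expander with at least $|H|^\gamma$ vertices.*

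We do not settle the Rödl–Szemerédi conjecture, or the question of Kinnersley, Milans and West for general graphs. Our proof works for two colours, and the graphs in Theorem 1.2 are disconnected.

## 2 Proof overview

As in [3, 7, 16, 20], the host is a blow-up of a power of an expander. Here the expander is defined on a finite group $A=A_0\times A_1$, which acts on itself from both sides. This use of two commuting actions is borrowed from coding theory [10, 25].

We take a sparse random subgraph $F$ of a left Cayley graph of $A_0$. Our graph $H$ is essentially a subdivision of $F$ of constant length. Each $z\in A$ gives a copy $x\mapsto xz$ of $F$, and we deform such a copy by letting $z$ vary slowly with $x$. The proof has two parts.

1. **From colourings to deleted vertices.** In a two-coloured clique, one colour is connected. It follows that, in one colour, almost all nearby pairs of vertices are joined by short walks. The difficulty is their parity. If the colours are given by a cocycle modulo 2, then every cycle of a monochromatic bipartite graph must have even sum. We overcome this using the cosystolic expansion of Ramanujan complexes. What remains is to embed $F$ while avoiding an arbitrary set $B\subseteq A$ of small constant density.

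2. **Embedding around $B$.** Start with a random copy $x\mapsto xz_0$. On meeting $B$, we step aside by multiplying on the right, and we undo these steps as soon as possible. This is in the spirit of Lipschitz percolation [9]. The paths of $F$ behave like random walks, so the detours are confined to small trees, apart from a polynomially small part of $F$. That part is close to a forest. We re-embed it by routing long paths through the expander, much as in [11]. The large factor $A_1$ is there to make the final map injective.

Section 3 introduces the groups and Section 4 constructs $F$. The two parts above are carried out in Sections 5 and 6, and combined in Section 7.

## 3 The underlying groups

For a group $A$ with a symmetric generating set $\Sigma$, let $\mathrm{Cay}(A,\Sigma)$ have the edges $\{v,v\sigma\}$, $\sigma\in\Sigma$. A *cochain* on a graph is a function from its edges to $\mathbb F_2$. It is a *cocycle* if it sums to zero on every triangle. It is a *coboundary* if it has the form $dp(uv)=p(u)+p(v)$. We use the following known results.

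**Theorem 3.1.** *There are a prime $q$, a group $\Gamma$ with a finite symmetric generating set $\Sigma$, and a constant $c>0$ with the following properties.*

1. *$\Gamma$ has property (T), and filling in the triangles of $\mathrm{Cay}(\Gamma,\Sigma)$ gives a simply connected complex.*
2. *For every large odd $e$, the group $G_e=\mathrm{SL}_5(\mathbb F_{q^e})$ is simple. There is a surjection $\Gamma\to G_e$ whose kernel has no non-trivial element of word length at most $c\log|G_e|$.*
3. *Let $A$ be a finite quotient of $\Gamma$ whose kernel has no non-trivial element of word length at most $1/c$. On $\mathrm{Cay}(A,\Sigma)$, a cochain with odd sum on at most $k$ triangles differs from some cocycle on at most $k/c$ edges. A cocycle which is not a coboundary is non-zero on at least $c|A|$ edges.*

Here $q\equiv2\pmod5$ is large, and $\Gamma$ is the Cartwright–Steger lattice [6], which acts simply transitively on the vertices of the building of $\mathrm{PGL}_5(\mathbb F_q((y)))$. Part 2 is due to Lubotzky, Samuels and Vishne [22]; see [21] for the word length. Note that $\mathrm{PGL}_5=\mathrm{PSL}_5=\mathrm{SL}_5$ over $\mathbb F_{q^e}$ when $e$ is odd. Part 3 is the cosystolic expansion of quotients of this building, which follows from the local-to-global theorems in [13, 17, 23, 24].

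We call a constant *absolute* if it depends only on $\Gamma$ and $\Sigma$. Let $e$ be large and odd, let $m$ be the odd absolute constant from Lemma 3.2 below, and set
$$A_0=G_e,\qquad A_1=G_{me},\qquad A=A_0\times A_1,\qquad n=|A_0|.$$
The factors are non-isomorphic simple groups, so $\Gamma$ maps onto $A$. The group $A$ is perfect and has trivial Schur multiplier [27], so its central extensions split. By property (T), $\mathrm{Cay}(A,\Sigma)$ is an expander with an absolute constant. We identify $A_0$ with $A_0\times\{1\}$ and call its cosets *fibres*.

The squares in $\Gamma$ generate a subgroup of finite index. This subgroup has property (T), is generated by finitely many squares $g_1^2,\dots,g_k^2$, and maps onto $A$. Let $\omega$ be uniform on the list $1,g_1^{\pm2},\dots,g_k^{\pm2}$. There is then an absolute $\lambda_0<1$ such that convolution with $\omega$ has norm at most $\lambda_0$ on the mean-zero functions on $A$, and on $A_0$.

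Choose constants
$$1\gg\theta\gg 1/L_1\gg1/L_2\gg\delta\gg1/n,$$
where $\theta$ is small in terms of all absolute constants. Let $\mu$ be the image of $\omega^{*L_1}$ in $A_0$, and let $\nu$ be the image of $\omega^{*L_2}$ in $A$. Their supports $S$ and $T$ are symmetric and contain $1$. Put $\lambda=\lambda_0^{L_1}$ and $\xi=\lambda_0^{L_2}$. Then
$$\mu^{*i}(g)\le 1/n+\lambda^i,\qquad \nu^{*i}(g)\le1/|A|+\xi^i\qquad\text{for all }g,i.$$
By Chebyshev's inequality, every $X\subseteq A$ of density at most $1/4$ satisfies
$$\big|\{v:\nu\{\tau:v\tau\in X\}>1/2\}\big|\le16\xi^2|X|.\tag{1}$$

**Lemma 3.2.** *There are absolute constants $m,K$, and integers $j,r,h$, such that:*

- **(V1)** $2j\le r\le h\le Kj$ *and* $\frac{\log n}{KL_2}\le h\le\frac{K\log n}{L_2}$;
- **(V2)** $(2\xi)^h\le1/|A|\le\xi^r$;
- **(V3)** *no product of at most $2r$ elements of $T$ lies in $A_0\setminus\{1\}$;*
- **(V4)** $2^{13h}n^6|T|^{2j}\xi^r\le1$.

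*Proof.* Put $E=\log|A_1|=(m+o(1))\log n$. Choose absolute constants $a_1\gg1\gg a_2\gg a_3\gg1/m$, and set
$$h=\lceil a_1E/L_2\rceil,\qquad r=\lfloor a_2E/L_2\rfloor,\qquad j=\lfloor a_3E/L_2\rfloor.$$
Then (V1) and (V2) are immediate. A product as in (V3) comes from a word of length $O(a_2E)$, so Theorem 3.1(2) applies to $A_1$. The logarithms of the four factors in (V4) are $O(a_1E/L_2)$, $O(E/m)$, $O(a_3E)$ and $-\Omega(a_2E)$, and the last dominates. ∎

## 4 The expander $F$

A path in a graph is *bare* if its internal vertices have degree two. Suppose that a rooted tree has a label $s_f\in S$ on each edge $f$. A *copy* of it in a graph on a subset of $A_0$ is an injective homomorphism under which each child equals $s_f$ times its parent.

**Lemma 4.1.** *There are absolute constants $d_0,C_0,\gamma_0>0$, a constant $\varepsilon=\varepsilon(L_1)>0$, and a $\gamma_0$-expander $F$ with $V(F)\subseteq A_0$ and $|F|\ge\gamma_0n$, with the following properties.*

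- **(F1)** *Every edge has the form $\{x,sx\}$ with $s\in S$. The maximum degree is at most $d_0$, and the girth is at least $g=\lfloor\frac12\log_6n\rfloor$.*
- **(F2)** *For $2\le\ell\le g/20$, every subgraph with minimum degree at least two and at most $e^{-C_0\ell}n$ vertices has a bare path of length $\ell$.*
- **(F3)** *Every labelled rooted tree with $k\le\varepsilon\log n$ edges has at most $2\cdot6^kn\prod_f\mu(s_f)$ copies in $F$.*

By (F2), a subgraph with $v\le e^{-C_0\ell}n$ vertices can be built by successively adding isolated vertices, pendant vertices and *ears* of length $\ell$. An ear is a path with new internal vertices joining two existing vertices. In particular, such a subgraph has at most $v\ell/(\ell-1)$ edges.

*Proof.* Form $F_0$ on $A_0$ by including each pair $\{x,y\}$ independently with probability $6\mu(yx^{-1})$. With high probability it has at least $2.8n$ edges. The expected number of cycles of length less than $g$ is at most
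$$\sum_{k=3}^{g}n6^k(\lambda^k+1/n)\le n/50.$$
For $d_0$ large, the expected number of edges at vertices of degree above $d_0$ is at most $n/50$. Delete these edges, and an edge from each short cycle. With probability at least $1/2$, the resulting graph $F_1$ has at least $2n$ edges. It satisfies (F1).

*Property (F3).* Fix a labelled tree whose labels send its vertices to distinct elements. Its expected number of copies in $F_0$ is $6^kn\prod_f\mu(s_f)$, and each potential copy shares an edge with at most $2k^2$ others. There are $e^{O(L_1k)}$ labelled trees, and the expectation is at least $ne^{-O(L_1k)}$. For small $\varepsilon$, Chebyshev's inequality and a union bound give (F3) with high probability.

*Property (F2).* Suppose that a connected subgraph $X\subseteq F_1$ violates (F2). We first find a convenient configuration inside it.

Take a maximal set of *centres* at pairwise distances greater than $8\ell$ in $X$. Assign each vertex to its nearest centre, breaking ties by a fixed order. Each resulting *cell* induces a tree of radius at most $8\ell$, and contains the ball of radius $4\ell$ about its centre.

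There is no bare path of length $\ell$, so each cell has at least eight vertices at depth $3\ell$. Mark eight of them. Continue the path from the centre through a marked vertex, without backtracking, until it enters another cell. Then follow that cell's tree to its centre. Call the resulting path a *link*. It has length at most $17\ell$.

Split the cells into sources and sinks, and retain the links from a source to a sink. A random split shows that we can retain at least twice as many links as there are cells. Some component of the resulting multigraph therefore has $p$ cells and at least $2p$ links. Choose $p-1$ links forming a spanning tree of it, and let $k$ be the number of its other links.

The chosen links, together with the other links up to their marked vertices, form a tree in $X$. Now extend the other links in any order, each until it hits the graph built so far. Different links are disjoint within a source cell from their marked vertices onwards. So this adds $k$ ears of length at least $\ell$, starting at distinct vertices of the tree. The configuration has $s$ edges and a vertex set $W$, where $g\le s\le34\ell k$ and $|W|\le s$.

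By Chebyshev's inequality, there are at most $\lambda^i|W|$ vertices from which an $i$-step $\mu$-walk ends in $W$ with probability greater than $|W|/n+\lambda^{i/2}$. Summing over $i\ge\ell$ gives at most $68\ell\lambda^\ell k\le k/2$ vertices. We may assume that $\lambda\le e^{-2C_0}$. So at least $k/2$ of the ears are *light*: a walk of the ear's length, from its starting vertex, ends in the previously built graph with probability at most $2e^{-C_0\ell}$.

For given $s$, there are at most $4\cdot32^s$ ways to choose a plane tree, the starting vertices and lengths of the ears, and the set of light ears. We add the ears in the order given by the plane tree. Summing over positions, first for the tree and then for each ear, the expected number of configurations in $F_0$ is at most
$$4n(32\cdot6)^s(2e^{-C_0\ell})^{s/(68\ell)}\le n6^{-6s},$$
provided that $C_0$ is a large absolute constant. The sum over $\ell$ and $s\ge g$ is $o(1)$. Hence some $F_1$ with at least $2n$ edges satisfies (F1)–(F3).

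*Expansion.* Krivelevich [19] proved the following for $c_1>c_2>1$. If an $n$-vertex graph of maximum degree $d_0$ has at least $c_1n$ edges, and every set $W$ with $|W|\le\alpha n$ spans fewer than $c_2|W|$ edges, then it contains a $\gamma$-expander on at least $\alpha n$ vertices, where $\gamma=\gamma(c_1,c_2,\alpha,d_0)>0$. By (F2) with $\ell=3$, this applies to $F_1$ with $c_1=2$, $c_2=1.6$ and $\alpha=e^{-3C_0}$. Let $F$ be the resulting expander. It inherits (F1)–(F3). ∎

## 5 From colourings to deleted vertices

Let $G_0$ be the graph on $A$ in which $v$ is joined to $v\sigma$, $(\sigma,1)v$ and $(1,\sigma)v$ for all $\sigma\in\Sigma$. We regard the maps defining these edges as the *generators* of $G_0$. Write $G_0^t$ for the graph joining vertices at distance at most $t$.

For $s\in S$ and $\tau\in T$, there is a walk in $G_0$ from $v$ to $sv\tau$ of length $O(L_1+L_2)$ which uses every generator an even number of times. This is the reason for building $\omega$ from squares.

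**Lemma 5.1.** *There are constants $t_0$ and $\ell_0$, independent of $n$, with the following property. For every red/blue colouring of $G_1=G_0^{t_0}$ there are a colour, a set $B\subseteq A$ with $|B|\le\delta|A|/2$, and a map $a:A\setminus B\to A$, such that:*

- *$a(v)$ is equal or adjacent to $v$ in $G_1$;*
- *if $v,v'\notin B$ and $v'\in SvT$, then there is a walk in that colour from $a(v)$ to $a(v')$ of length exactly $\ell_0$.*

*Proof.* Choose $\delta\gg\delta_1\gg\delta_2\gg1/t_1$ and let $t_0=2t_1+2$. Each ball of radius $t_1+1$ in $G_0$ is a clique in $G_1$, so one colour has diameter at most three on it. Say this colour is red for at least half of the centres.

Call a vertex *linked* if it is within distance $t_1$ of such a centre. By expansion, all but $\delta_2|A|$ vertices are linked. For each edge $uv$ of $G_0$ with a linked end, fix a red walk of length at most three from $u$ to $v$, and let $\beta(uv)$ be its length modulo 2. Put $\beta=0$ on the other edges.

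It suffices to obtain red walks of bounded even length, since we can lengthen them by going back and forth along a red edge. Let $O$ be the set of vertices on an odd closed red walk of length at most 12.

*Case 1: $|O|\ge\delta_1|A|$.* Start with the linked vertices of $O$, and repeatedly add all linked $G_0$-neighbours. By expansion, the set gains at least $\delta_2|A|$ vertices in each round until it misses fewer than $\delta_1|A|$. Thus all but $\delta_1|A|$ vertices are linked and lie on an odd closed red walk of length at most $12+6/\delta_2$.

Let $B$ be the set of vertices within distance $O(L_1+L_2)$ of the exceptions, and put $a(v)=v$. For $v\notin B$, we obtain a red walk of bounded length from $v$ to $sv\tau$. An odd closed walk at $v$ corrects its parity if necessary.

*Case 2: $|O|<\delta_1|A|$.* The sum of $\beta$ is even on every closed walk of length at most four in $G_0$ whose vertices are linked and outside $O$. So there are only $O(\delta_1|A|)$ such walks with odd sum.

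**Claim 5.2.** *There are $p:A\to\mathbb F_2$, and a constant $\epsilon_\phi\in\mathbb F_2$ for each generator $\phi$, such that*
$$\beta(v,\phi(v))=p(v)+p(\phi(v))+\epsilon_\phi\tag{2}$$
*for all but $O(\delta_1|A|)$ pairs $(v,\phi)$.*

*Proof.* By Theorem 3.1(3), $\beta$ agrees with a cocycle $\zeta$ on all but $O(\delta_1|A|)$ edges of $\mathrm{Cay}(A,\Sigma)$. For $g=(\sigma,1)$ or $g=(1,\sigma)$, put $\zeta^g(u,v)=\zeta(gu,gv)$ and $\alpha_g(v)=\beta(v,gv)$. Considering the closed walks $v,\,v\sigma',\,gv\sigma',\,gv$ shows that
$$\zeta+\zeta^g+d\alpha_g\ \text{ is non-zero on only }O(\delta_1|A|)\text{ edges}.\tag{3}$$
This cocycle is therefore a coboundary. The elements $g$ generate $A$, so $\zeta+\zeta^g$ is a coboundary for every $g\in A$.

Let $\Gamma_0$ be the kernel of $\Gamma\to A$. By Theorem 3.1(1), summing $\zeta$ along closed walks from the identity defines a homomorphism $f:\Gamma_0\to\mathbb F_2$. By the previous paragraph, $f$ is invariant under conjugation by $\Gamma$. Hence $\Gamma/\ker f$ is a central extension of $A$. It splits, so $f$ extends to a homomorphism $\chi:\Gamma\to\mathbb F_2$.

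The cochain $\zeta(v,v\sigma)+\chi(\sigma)$ sums to zero on all closed walks, so it equals $dp$ for some $p$. This gives (2) for the right generators. Now (3) says that $\alpha_g(v)+p(v)+p(gv)$ changes value on only $O(\delta_1|A|)$ edges. By expansion it is constant outside $O(\delta_1|A|)$ vertices, which gives (2) for the left generators. ∎

Let $B$ be the set of vertices within distance $O(L_1+L_2)$ of an unlinked vertex or of a failure of (2). For $v\notin B$, follow the walk to $v'=sv\tau$ which uses every generator an even number of times. The constants $\epsilon_\phi$ cancel, so we obtain a red walk from $v$ to $v'$ of bounded length and parity $p(v)+p(v')$. Put $a(v)=v$ if $p(v)=0$, and let $a(v)$ be a red neighbour of $v$ otherwise.

In both cases $|B|\le\delta|A|/2$, because $\delta_1$ is sufficiently small. ∎

## 6 Embedding around a small set

The following is the main technical result of the paper.

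**Theorem 6.1.** *For every $B\subseteq A$ with $|B|\le\delta|A|$ there is an injection $\psi:V(F)\to A\setminus B$ such that $\psi(y)\in S\psi(x)T$ for every edge $xy$ of $F$.*

Fix $B$. We shall take $\psi(x)=xz(x)$, where $z(y)\in z(x)T$ for every edge $xy$.

### 6.1 The core

Put $M=3/\theta$ and $\eta=M^{-3}$. For a function $w$ on a fibre, write $Pw(v)=\sum_s\mu(s)w(sv)$.

**Lemma 6.2.** *There is a set $\mathcal C\subseteq A\setminus B$ with $|A\setminus\mathcal C|\le8\delta|A|/\eta$ such that:*

- **(C1)** $\nu\{\tau:sv\tau\in\mathcal C\}\ge1/2$ *for all $v\in\mathcal C$ and $s\in S$;*
- **(C2)** *on each fibre meeting $\mathcal C$ there is a function $w$, with values in $\{0\}\cup[1,\infty)$, which vanishes exactly on $\mathcal C$ and satisfies $Pw\le\eta(w+1)$.*

*Proof.* Let $X\subseteq A$, and consider a fibre in which $X$ has density $b\le\eta/4$. On this fibre, define
$$w_0=1_X,\qquad w_{i+1}=\max\big(1_X,\ \eta^{-1}Pw_i\cdot1_{\{Pw_i>\eta\}}\big).$$
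These functions increase with $i$ and take values in $\{0\}\cup[1,\infty)$.

We claim that the average $\mathbb Ew_i^2$ is at most $2b$. If this holds for $i$, then $\mathbb Ew_i\le\eta/2$. So $Pw_i\le2(Pw_i-\mathbb Ew_i)$ wherever $Pw_i>\eta$, and
$$\mathbb Ew_{i+1}^2\le b+4\eta^{-2}\lambda^2\cdot2b\le2b.$$
The limit $w$ thus has support of density at most $2b$, and it satisfies $Pw\le\eta\max(w,1)$.

Let $\Phi(X)$ be the union of these supports and of all fibres in which $X$ has density above $\eta/4$. The map $\Phi$ is monotone, $X\subseteq\Phi(X)$, and $|\Phi(X)|\le4|X|/\eta$. Now put $X_0=B$ and
$$X_{i+1}=B\cup\big\{v:\nu\{\tau:sv\tau\in\Phi(X_i)\}>1/2\text{ for some }s\in S\big\}.$$
By (1) and induction,
$$|X_{i+1}|\le\delta|A|+64|S|\xi^2\eta^{-1}|X_i|\le2\delta|A|.$$
The sets $X_i$ increase to a limit $X$, and $\mathcal C=A\setminus\Phi(X)$ is as required. ∎

### 6.2 Stacks and bridges

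A *stack* of *height* $k$ is a sequence $(v_0,\dots,v_k)$ such that $v_i\in v_{i-1}T$ for $i\ge1$, each $v_i$ lies in a fibre meeting $\mathcal C$, and the *top* $v_k$ lies in $\mathcal C$. An element $s\in S$ transforms it as follows.

- If $k=0$ and $sv_0\in\mathcal C$, it becomes $(sv_0)$.
- If $k\ge1$ and $sv_{k-1}\in\mathcal C$, it becomes $(sv_0,\dots,sv_{k-1})$.
- Otherwise it becomes $(sv_0,\dots,sv_k,sv_k\tau)$. Here $\tau\in T$ is a fixed function of $sv_k$ with $sv_k\tau\in\mathcal C$, which exists by (C1).

In each case the new top lies in $sv_kT$. We *carry* a stack along a path $x_0x_1\dots$ of $F$ by applying the elements $x_ix_{i-1}^{-1}$ in turn.

**Lemma 6.3.** *Apply independent samples from $\mu$ to a stack of height $k$.*

1. *The probability that the height exceeds $k$ after each of the first $t\ge1$ steps is at most $2\theta^{t-1}$. If $k=0$, it is at most $\theta^t$.*
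2. *If $k\ge1$ and all entries lie in $\mathcal C$, then the height stays positive for $3k$ steps with probability at most $\theta^k$.*

*Proof.* For a stack of height $k\ge1$, put $V=M^k+\sum_{i<k}M^iw(v_i)$. Put $V=0$ at height zero. If $k\ge1$, the height increases with probability at most $Pw(v_{k-1})$. As $w(v_k)=0$, the next value $V'$ satisfies
$$\mathbb EV'\le M^{k-1}+\eta M^{k+1}\big(w(v_{k-1})+1\big)+\eta\sum_{i\le k}M^i\big(w(v_i)+1\big)\le\big(M^{-1}+\eta M^2+2\eta\big)V\le\theta V.$$
Also $V\ge M$ at positive height. So the height stays positive for $t$ steps with probability at most $\theta^tV/M$. For part 2 we have $V=M^k$, and $\theta^{3k}M^k\le\theta^k$.

For part 1, let $b$ be the probability that the first step increases the height. If it does, discard the first $k$ entries. The remaining stack has $V=M+w(sv_k)$, and it follows the same rules while its height is positive. The required probability is therefore at most $(b+\eta)\theta^{t-1}$. Finally, $b\le\eta$ when $k=0$. ∎

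Call two subsets of $A$ *well joined* if, from each element of either one, right multiplication by a sample from $\nu$ lands in the other with probability at least $1/2$. By (C1), $\mathcal C$ is well joined to itself.

Let $D_0,\dots,D_{3h}$ be sets in which consecutive members are well joined, and let $u\in D_0$ and $v\in D_{3h}$. A *bridge* from $u$ to $v$ is the right $\nu$-walk from $u$, conditioned to be in $D_i$ at each time $i$ and to end at $v$.

**Lemma 6.4.** *This conditioning event has probability at least $2^{-3h}/|A|$. If any $h$ consecutive increments of a bridge are ignored, then the joint law of the others is at most $2^{3h+1}$ times that of independent samples from $\nu$.*

*Proof.* Walk from $u$, conditioning each step separately to land in the next set. The law $p_i$ after $i$ steps satisfies $p_{i+1}\le2\,p_i*\nu$. In the counting norm, this gives
$$\|p_{i+1}\|_2^2\le4/|A|+4\xi^2\|p_i\|_2^2.$$
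By (V2), $\|p_i\|_2^2\le9/|A|$ for $i\ge h$. Define $p_i'$ in the same way, walking backwards from $v$. Then
$$\langle p_{2h-1}*\nu,\ p'_h\rangle\ge(1-9\xi)/|A|\ge1/(2|A|).$$
Each of the $3h-1$ conditioned steps inflated probabilities by a factor of at most two. This proves the first statement. The second follows from it and from $\nu^{*h}\le2/|A|$. ∎

### 6.3 Choosing the base point

Fix a fibre in which $A\setminus\mathcal C$ has density at most $\theta$, and let $z_0$ be an element of it. We call $xz_0$ the *position* of $x\in V(F)$.

A path $x_0\dots x_t$ in $F$ with $1\le t\le j$ is *active* if $x_0z_0\in\mathcal C$ and the stack $(x_0z_0)$, carried along it, has positive height at $x_1,\dots,x_t$. A single vertex $x$ is an active path if $xz_0\notin\mathcal C$. Let $U$ be the set of vertices on active paths. Let $Y_1$ be the set of vertices from which a path of length $j$ in $F[U]$ starts.

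Put $\rho=9h$. A stack is *safe at $x$* if the following hold whenever it is carried along a path of length at most $\rho$ starting at $x$.

- **(S1)** There is no vertex after which the height stays strictly above its value there for $j$ steps.
- **(S2)** If the path has length $\rho$, then the height is zero at some vertex of it.

Suppose that $xz_0\in\mathcal C$ and $u\in\mathcal C$. A bridge from $xz_0$ to $u$, with all $D_i=\mathcal C$, is a stack of height $3h$. Let $Y_2$ be the set of such $x$ for which, when $u\in\mathcal C$ is uniformly random, this bridge is unsafe at $x$ with probability above $1/100$. Put $Y=Y_1\cup Y_2$.

**Lemma 6.5.** *There is a choice of $z_0$ with $|Y|\le e^{-400C_0h}n$.*

*Proof.* Choose $z_0$ uniformly from the fibre. Consider a rooted tree with $k\le\rho$ edges, and an event determined by its labels and the positions of its vertices. By (F3) and (V1), the expected number of copies in $F$ on which the event occurs is at most $2\cdot6^kn$ times its probability in the following *random model*. The labels are independent samples from $\mu$, and the root has a uniform position in the fibre. Since $\mu$ is symmetric, the model does not depend on the choice of root.

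We may average this bound over $u$ and the bridge. By Lemma 6.3,
$$\mathbb E|Y_2|\le200\cdot6^\rho n\big(\theta^{3h}+2\rho\theta^{j-1}\big).\tag{4}$$

Now let $Q=y_0\dots y_j$ be a path in $F[U]$. By the girth condition, an active path of length $t$ that meets $Q$ does so in a subpath. Associate with it the interval of integers within distance $t+1$ of the indices of this subpath. Choose active paths with disjoint intervals greedily, in decreasing order of length. Call them $P_1,\dots,P_k$, in their order along $Q$, and let their lengths be $t_1,\dots,t_k$.

The $i$-th interval has between $2(t_i+1)$ and $3(t_i+1)$ elements. After each is extended by $2t_i+1$ on both sides, the intervals cover $\{0,\dots,j\}$. Hence
$$j/7\le\sum_i(t_i+1)\le2j.$$
The union of $Q$ and the $P_i$ is a tree with at most $3j$ edges, and there are $e^{O(j)}$ possible shapes for it with these paths marked. The paths $P_i$ and $P_{i+1}$ are separated by $g_i\ge t_i+t_{i+1}+2$ edges of $Q$.

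We bound the probability that all the $P_i$ are active in the random model by the usual argument for walks in expanders [1]. By Lemma 6.3 and the choice of fibre, $P_i$ is active with probability at most $m_i=\theta^{(t_i+1)/2}$.

Given that the first vertex of $P_i\cap Q$ has position $u$, let $K_i(u,v)$ be the probability that $P_i$ is active and the last vertex of $P_i\cap Q$ has position $v$. Let $a_i$ and $b_i$ be the row and column sums of $K_i$. Both are at most one and have average at most $m_i$. Viewing them as diagonal matrices, Cauchy–Schwarz gives $K_i=a_i^{1/2}N_ib_i^{1/2}$ with $\|N_i\|\le1$. Moreover,
$$\big\|b_i^{1/2}P^{g_i}a_{i+1}^{1/2}\big\|\le\sqrt{m_im_{i+1}}+\lambda^{g_i}\le2\sqrt{m_im_{i+1}}.$$
With the normalised inner product, the required probability is
$$\langle1,K_1P^{g_1}K_2\cdots K_k1\rangle\le2^k\prod_im_i\le4^j\theta^{j/14}.$$
Therefore
$$\mathbb E|Y_1|\le e^{O(j)}\theta^{j/14}n,\tag{5}$$
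with an absolute implied constant. Since $j\ge h/K$ and $\theta$ is small in terms of $K$ and $C_0$, the lemma follows from (4) and (5). ∎

### 6.4 Constructing the map

Fix $z_0$ as in Lemma 6.5, and put $\ell=40\rho$. By (V1), we have $\ell\le g/20$.

**The exceptional part.** Start with $Y$. Repeatedly add the internal vertices of a path of length between $2$ and $10\rho$ whose ends are in the current set and whose interior is outside it.

Suppose that $Y\ne\emptyset$ and that we can do this $3|Y|$ times. Then $Y$ and the added paths form a graph with $v\le31\rho|Y|\le e^{-C_0\ell}n$ vertices and $v+2|Y|$ edges. This exceeds $v\ell/(\ell-1)$, contrary to (F2). The process therefore stops with a set $Y^+$ of size at most $e^{-C_0\ell}n$.

By this closure property and the girth condition, the vertices within distance $4\rho$ of $Y^+$ induce $F[Y^+]$ together with pendant trees.

Let $R$ consist of $Y^+$ and all vertices reachable from it by a path whose internal vertices lie in $U$. A path in $F[U]$ starting outside $Y$ has at most $j$ vertices. So $R$ lies within distance $j+1$ of $Y^+$, and $F[R]$ is obtained from $F[Y^+]$ by adding pendant vertices. In particular, $F[R]$ can be built from isolated vertices, pendant vertices and ears of length $\ell$.

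Call a vertex of $R$ a *port* if it has a neighbour outside $R$. A port $x$ lies outside $Y^+\cup U$, so $xz_0\in\mathcal C$ and $x\notin Y_2$.

**Defining $z$ on $R$.** For $x\in R$, let $D_x=\{z:xz\in\mathcal C\}$. If $x$ is a port, remove those $z$ for which the bridge from $xz_0$ to $xz$ is unsafe at $x$ with probability above $1/2$. Each $D_x$ now misses at most $|A|/40$ elements.

Next, repeatedly delete $z$ from $D_x$ if $\nu\{\tau:z\tau\notin D_y\}>1/2$ for some neighbour $y\in R$ of $x$. By (1) and induction, each $D_x$ always misses at most $|A|/20$ elements. At the end, $D_x$ and $D_y$ are well joined for all edges $xy$ of $F[R]$.

Choose $z(x)\in D_x$ at random, following the construction of $F[R]$.

- For an isolated vertex $x$, choose $z(x)$ uniformly from $D_x$.
- For a pendant vertex $y$ attached to $x$, take a $\nu$-step from $z(x)$ conditioned to land in $D_y$.
- For an ear, first grow it from both ends by adding pendant vertices, at least $h$ from each end, until $3h$ edges remain. Then fill the gap with a bridge through the corresponding sets $D_y$.

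Finally, for each port $x$, choose a bridge through $\mathcal C$ from $xz_0$ to $xz(x)$, conditioned to be safe at $x$. This is the *stack of $x$*.

**Extending $z$.** Let $Z$ consist of $U$ and the vertices within distance $\rho$ of $R$. For $x\notin Z$, put $z(x)=z_0$, and note that $xz_0\in\mathcal C$. Each component $W$ of $F[Z\setminus R]$ is of one of two kinds.

- If $W$ has a vertex within distance $\rho$ of $R$, then all of it is within distance $\rho+j$ of $R$. So $W$ is a tree joined to $R$ by a single edge, at a port. Call this port the *root* of $W$, and give it its stack.
- Otherwise $W\subseteq U\setminus Y$, so $W$ is a tree with no path of length $j$. As $F$ is connected and large, $W$ has a neighbour $x\notin Z$. By the girth condition, $x$ sends only one edge to $W$. Call $x$ the root, and give it the stack $(xz_0)$.

Carry the stack from the root throughout $W$. For $y\in W$, define $z(y)$ so that $yz(y)$ is the top of the stack at $y$.

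We check that this is consistent with the values outside $Z$. Carry the stack one step further, to a neighbour $y'\notin Z$ of $W$. Its height has been zero somewhere on the way. This holds by (S2) for the first kind of component, and trivially for the second.

Consider any vertex on the way at which the height is zero. It is not in $Y_1$, so the height stays positive for fewer than $j$ steps after it. All vertices visited during these steps lie on an active path, and hence in $U$. Since $y'\notin U$, the stack at $y'$ is $(y'z_0)$, as required.

Thus $xz(x)\in\mathcal C$ for every vertex $x$, and $z(y)\in z(x)T$ for every edge $xy$ of $F$.

### 6.5 Injectivity

Form the *skeleton* from $F[R]$ by adding a node $o$, and a new path of length $3h$ from $o$ to each port. Put $z(o)=z_0$. On the path to a port $x$, let $z$ take the values $x^{-1}v_i$, where $(v_0,\dots,v_{3h})$ is the stack of $x$. Values at adjacent nodes differ by right multiplication by an element of $T$.

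For every $y\in V(F)$ there is a node $\alpha$ with
$$z(y)\in z(\alpha)T^j.\tag{6}$$
Indeed, until a stack from a port first reaches height zero, (S1) keeps its height within $j$ of the lowest height reached so far. The entries up to that lowest height are translates of the original ones. After a stack reaches height zero, its height stays below $j$.

Put $N=T^jA_0T^j$, so that $|N|\le n|T|^{2j}$.

**Lemma 6.6.** *If two nodes $\alpha,\alpha'$ are at distance more than $r$ in the skeleton, then $\mathbb P\big(z(\alpha)^{-1}z(\alpha')\in N\big)\le n^{-5}$.*

*Proof.* For $a,b\ge0$, let $f_{a,b}(g)=\mathbb P(\tau^{-1}g\tau'\in N)$, where $\tau$ and $\tau'$ are independent with laws $\nu^{*a}$ and $\nu^{*b}$. This function has average $|N|/|A|$. By (V2), it is at most $2|N|\xi^r$ everywhere once $a+b\ge r$.

We bound $\mathbb Ef_{a,b}(z(\beta)^{-1}z(\beta'))$ by tracing the construction backwards. Start from $(\beta,\beta')=(\alpha,\alpha')$ and $a=b=0$. Throughout, $\beta$ and $\beta'$ will be within distances $a$ and $b$ of $\alpha$ and $\alpha'$ respectively. We stop once $a+b\ge r$. Until then, $\beta\ne\beta'$.

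Regard $o$ as created first. By symmetry, assume that $\beta'$ was created no earlier than $\beta$, and condition on everything before the operation that created $\beta'$.

1. If $\beta'$ was added as an isolated vertex, the expectation is at most $2|N|/|A|\le2|N|\xi^r$, and we stop.
2. If it was added as a pendant vertex, replace it by its neighbour and increase $b$ by one. This costs a factor of at most $2$.
3. If it is inside a bridge and $\beta$ is not inside the same bridge, replace it by the nearer end. Increase $b$ by the distance moved.
4. If both are inside the same bridge, they divide it into three segments, one of length at least $h$. If this is the middle segment, move both nodes outwards to the ends. Otherwise move $\beta'$ to $\beta$. Increase $a$ and $b$ by the distances moved.

In moves 3 and 4 we ignore at least $h$ consecutive increments of the bridge. By Lemma 6.4, each such move costs a factor of at most $2^{3h+2}$, allowing for the conditioning on safety.

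There are at most $r$ moves of type 2. At most two moves involve stacks, since no move takes a node from outside a stack into its interior. At most one move involves the bridge of an ear. Indeed, after leaving such a bridge, a node must retrace $h\ge r$ pendant vertices before any earlier bridge is considered.

The probability is therefore at most $2^r(2^{3h+2})^3\cdot2|N|\xi^r$, which is at most $n^{-5}$ by (V4). ∎

*Proof of Theorem 6.1.* The skeleton has at most $n^2$ nodes. We can therefore make the random choices so that none of the events in Lemma 6.6 occurs. Put $\psi(x)=xz(x)$. Only injectivity remains to be checked.

Suppose that $\psi(y)=\psi(y')$ with $y\ne y'$. As $A_0$ is normal in $A$, we have $z(y)^{-1}z(y')\in A_0\setminus\{1\}$. Let $\alpha,\alpha'$ be the nodes given by (6) for $y,y'$. Then $z(\alpha)^{-1}z(\alpha')\in N$, so these nodes are at distance at most $r$. Hence $z(y)^{-1}z(y')$ is a product of at most $r+2j\le2r$ elements of $T$. This contradicts (V3). ∎

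## 7 Proof of the main theorems

*Proof of Theorems 1.1 and 1.2.* Let $G_1$ and $\ell_0$ be as in Lemma 5.1. Replace each vertex $x$ of $F$ by a path on $\deg_F(x)$ vertices, attaching one edge of $F$ to each. Then replace every edge of the resulting graph by a path of length $\ell_0$. Call this graph $H_0$.

The graph $H_0$ is subcubic and has $\Theta(n)$ vertices. The replacements have bounded size, so it is a $\gamma$-expander for a constant $\gamma>0$. Let $H$ be the disjoint union of $k=\lfloor\delta|A|/(2n)\rfloor$ copies of $H_0$. Then $|H|=\Theta(|A|)$, and $|H_0|\ge|H|^\gamma$ after decreasing $\gamma$.

Let $G$ be obtained from $G_1$ by replacing each vertex with an independent set of a large constant size $t$, and each edge with a complete bipartite graph. Then $G$ has bounded degree and $O(|H|)$ edges. It suffices to prove that $G\to H$.

Consider a red/blue colouring of $G$. Split $E(G_1)$ into boundedly many matchings, and apply the bipartite Ramsey theorem to each in turn. This gives a subset of size $t'$ in each independent set, such that the complete bipartite graph between the subsets of any two adjacent vertices is monochromatic. Here $t'\to\infty$ as $t\to\infty$.

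This defines a colouring of $G_1$. Let $B$ and $a$ be given by Lemma 5.1, and say that the colour is red. Apply Theorem 6.1 a total of $k$ times, each time adding the previous images to $B$. The set to be avoided never has more than $\delta|A|$ elements. We obtain injections $\psi_1,\dots,\psi_k$ with disjoint images outside $B$.

In the $i$-th copy of $H_0$, send all the branch vertices that replace $x$ to $a(\psi_i(x))$. Send each path of length $\ell_0$ to a red walk given by Lemma 5.1. For the paths within the replacement of a single vertex, this uses $1\in S\cap T$.

We obtain a homomorphism from $H$ to the red subgraph of $G_1$. Every vertex associated with $x$ in the $i$-th copy is sent within bounded distance of $\psi_i(x)$. The elements $\psi_i(x)$ are distinct and $G_1$ has bounded degree, so the preimages of vertices have bounded size. If $t'$ exceeds this bound, the homomorphism lifts to a red copy of $H$ in $G$.

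This proves Theorem 1.2 for $H$, and Theorem 1.1 for $H_0$. ∎

## 8 Conclusion

The graph in Theorem 1.2 is disconnected because the factor $A_1$, which we used for injectivity, is much larger than $F$. Removing it would require keeping the number of detours through each vertex bounded.

**Question 8.1.** *Are there arbitrarily large bounded degree expanders with linear size-Ramsey number?*

The number of colours was used only in Lemma 5.1. With more colours, a clique need not have a connected spanning colour class.

**Question 8.2.** *Does Theorem 1.1 hold for every fixed number of colours?*

Finally, our expanders look random locally, but their cycles are relations in a fixed finite group. We used this to move a copy of $F$ around the host. A random cubic graph has no evident structure of this kind, which makes it a natural test case for the general problem.

**Question 8.3.** *Is the degree-Ramsey number of a random cubic graph bounded with high probability?*
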